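\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Reg}{\mathrm{Reg}}
\newenvironment{psmatrix}
  {\left(\begin{smallmatrix}}
  {\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the summation formula for quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Getz's Poisson summation formula for the cone of isotropic vectors in an even dimensional quadratic space. It applies to every such space over a number field and to every test function. We integrate a theta function against a complex power of the first minimum, a weight for which unfolding leads directly to Tate integrals. No truncation operator, Eisenstein series, contour shift or place-by-place estimate is needed. We also correct the original statement. It omits one boundary term, and we show that this term vanishes identically if and only if the anisotropic kernel has dimension at least four.
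\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $F$ be a number field and let $(V_0,Q_0)$ be an anisotropic quadratic space over $F$ of even dimension, possibly zero. Adding one hyperbolic plane at a time produces the spaces
\begin{align}
V_{i+1}:=V_i\oplus\GG_a^2,\qquad Q_{i+1}(\xi,x,y):=Q_i(\xi)+xy.
\end{align}
Every nondegenerate quadratic space of even dimension occurs in such a tower. Put $m_i:=\dim V_i/2$, let $X_i\subset V_i$ be the zero locus of $Q_i$, and put $X_i^\circ:=X_i-\{0\}$. Thus $X_0^\circ(F)$ is empty.

Getz \cite{Getz} found an analogue of Poisson summation for $X_\ell$ whose boundary terms come from the smaller quadrics in the tower. We derive it here from ordinary Poisson summation and Tate's thesis, by one unfolding and a dilation argument.

\subsection{The summation formula}

Let $\A$ be the adele ring of $F$ and let $\psi$ be a nontrivial character of $F\backslash\A$. Write $\rho_i$ for the Weil representation of $\SL_2(\A)$ on $\cS(V_i(\A))$ and $\chi$ for the quadratic character attached to the tower (see \S\ref{ssec:weil}). The group $\SL_2(\A)$ also acts on $\cS(\A^2)$ by right translation of row vectors. The tensor product of the two actions is a representation $r_i$ on
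$$
\cS_i:=\cS(V_i(\A)\oplus\A^2).
$$
Let $N<\SL_2$ be the group of upper triangular unipotent matrices, let $K<\SL_2(\A)$ be the standard maximal compact subgroup, and put $[\SL_2]:=\SL_2(F)\backslash\SL_2(\A)$.

We use the same operators as \cite{Getz}. For $f\in\cS_i$ and $\xi\in X_i^\circ(F)$ put
\begin{align}
I(f)(\xi)&:=\int_{N(\A)\backslash\SL_2(\A)}r_i(g)f(\xi,0,1)\,d\dot g,\label{I}\\
Z_i(f,s)&:=\int_{\A^\times}\int_K r_i(k)f(0,0,a)\,\chi(a)|a|^s\,dk\,d^\times a.\label{Z}
\end{align}
The second expression is a Tate integral, so it is meromorphic in $s$. Let $c_i(f)$ be the constant term of its Laurent expansion at $s=2-m_i$. The Fourier transforms $\cF_2:\cS(V_{i+1}(\A))\to\cS_i$ and $\cF_{X_i}:\cS_i\to\cS_i$ are
\begin{align*}
\cF_2(\varphi)(\xi,x,y)&:=\int_{\A}\varphi(\xi,x,z)\psi(yz)\,dz,\\
\cF_{X_i}(f)(\xi,x,y)&:=\int_{\A^2}f(\xi,x',y')\psi(x'y-y'x)\,dx'dy'.
\end{align*}
Write $f^\flat(\xi):=f(\xi,0,0)$. For $i\geq1$ define $d_i:\cS_i\to\cS_{i-1}$ by $d_i(f):=\cF_2(f^\flat)$. Put $d_{\ell,i}:=d_{i+1}\circ\dots\circ d_\ell$, which is the identity when $i=\ell$. Finally, let $\kappa:=\mathrm{meas}([\SL_2])$ if $V_0=\{0\}$ and $\kappa:=0$ otherwise. For $f\in\cS_\ell$ put
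\begin{align}\label{Sigma}
\Sigma(f):=\sum_{i=0}^{\ell}\Bigg(c_i(d_{\ell,i}(f))+\sum_{\xi\in X_i^\circ(F)}I(d_{\ell,i}(f))(\xi)\Bigg)+\kappa\, d_{\ell,0}(f)(0_{V_0},0,0).
\end{align}

\begin{thm}\label{thm:main}
Let $\ell\geq0$ and $f\in\cS(V_\ell(\A)\oplus\A^2)$. The integrals $I$ and the sums over $\xi$ in \eqref{Sigma} converge absolutely, and
$$
\Sigma(f)=\Sigma(\cF_{X_\ell}(f)).
$$
If $\dim V_0\geq4$ then $c_0=0$, so the sum in \eqref{Sigma} may be started at $i=1$.
\end{thm}

\noindent This is \cite[Theorem 1.1]{Getz} with one correction. There the sum always starts at $i=1$, so the term $c_0(d_{\ell,0}(f))$ is absent. For $\dim V_0\geq4$ the two statements are the same. In the other cases the correction is necessary:

\begin{prop}\label{prop:c0}
Suppose $\dim V_0\in\{0,2\}$ and $\ell\geq1$. If the summand with $i=0$ is deleted from \eqref{Sigma}, then the identity of Theorem \ref{thm:main} fails for some $f\in\cS_\ell$.
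\end{prop}

\noindent The omission is a slip of bookkeeping rather than a defect of the method. The term is produced by \cite[Theorem 4.1]{Getz}, but the induction in \cite[\S6]{Getz} records only $\ell$ of the $\ell+1$ steps from $V_{\ell+1}$ to $V_0$.

For split forms and restricted test functions, a summation formula on $X_\ell$ goes back to Braverman and Kazhdan \cite{BK}. Choie and Getz \cite{CG} allow all test functions, with boundary terms given as residues of Eisenstein series. Gurevich and Kazhdan \cite{GK} obtain explicit boundary terms for split forms over function fields, using the automorphy and the Jacquet modules of the minimal representation. For split forms over number fields, Hsu \cite{Hsu} builds on \cite{Getz} to express the formula in terms of the function $I(f)$ alone. His formula already contains a pair of terms with the shape of our $c_0$ and $\kappa$ terms (see \S\ref{sec:c0}). We know of no proof for general $V_0$ other than the one in \cite{Getz}.

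\subsection{Sketch of the proof of Theorem \ref{thm:main}}\label{ssec:sketch}

For $f\in\cS_i$ consider the theta function
\begin{align}\label{Theta}
\Theta_f(g):=\sum_{\xi\in V_i(F)}\sum_{\eta\in F^2}r_i(g)f(\xi,\eta).
\end{align}
It is unchanged when $f$ is replaced by $\cF_{X_i}(f)$. Getz's idea, which we keep, is to integrate this identity over $[\SL_2]$ and to descend the tower by means of $\cF_2$. The integral usually diverges, and the length of the proof depends on how it is regularized. We use the first minimum
\begin{align}\label{lambda}
\lambda(g):=\min\Big(1,\ \inf_{\eta\in F^2-\{0\}}\|\eta g\|\Big),
\end{align}
where $\|\cdot\|$ is the adelic norm of \S\ref{ssec:min}. Call a function $\phi$ on $[\SL_2]$ \textbf{regularizable} if
$$
\int_{[\SL_2]}\phi(g)\lambda(g)^s\,dg
$$
converges absolutely for large $\mathrm{Re}(s)$ and continues meromorphically to $\CC$. In this case let $\Reg(\phi)$ be the constant term of the Laurent expansion at $s=0$. The regularizable functions form a vector space on which $\Reg$ is linear.

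\begin{thm}\label{thm:reg}
For $f\in\cS_\ell$ the function $\Theta_f$ is regularizable and $\Reg(\Theta_f)=\Sigma(f)$.
\end{thm}

The terms of \eqref{Theta} with $\eta\neq0$ unfold to an integral over $N(F)\backslash\SL_2(\A)$. The only divergence comes from the term $\xi=0$ in the region $\|(0,1)g\|\leq1$, and in that region $\lambda(g)$ is equal to $\|(0,1)g\|$. So in this term we may replace $\lambda(g)$ by $\|(0,1)g\|$ everywhere. The result is exactly a Tate integral \eqref{Z}, and the error is an entire function that vanishes at $s=0$. The terms with $\eta=0$ form the theta function of the next space down. At the bottom of the tower there remains an anisotropic theta function, and we find its regularized integral by dilating the variable $\eta$.

In \cite{Getz} the integral is regularized by Arthur's truncation operator. That route requires local bounds for $I(f)$ (Lemmas 3.1 and 3.8 there), a Mellin inversion and contour shift (Proposition 4.5), and an estimate for the big Bruhat cell (Proposition 4.6). The anisotropic case then takes a separate Rankin--Selberg computation, which rests on the rapid decay of truncated functions and the continuation of Eisenstein series (Lemma 5.1). We need none of these steps, and no result of \cite{Getz} is used below. We do not reprove the asymptotic formula for the truncated integral \cite[Theorem 1.3]{Getz}, since Theorem \ref{thm:reg} takes over its role.

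Several other ideas are borrowed. For $F=\QQ$ the weight $\lambda^s$ equals $y^{-s/2}$ near the cusp, so $\Reg$ is an adelic form of the regularization of Harvey and Moore \cite{HM} and Borcherds \cite[\S6]{Bor}. Over $\QQ$, such integrals are unfolded after a partial Fourier transform in \cite[\S7]{Bor} and \cite{Kudla}. The dilation argument is modelled on the use of Poisson summation to compute volumes and mean values in the geometry of numbers \cite{Siegel,Weil46}. Two smaller devices from \cite{Getz} are noted at the end of \S\ref{sec:aniso}.

Notation and standard facts are collected in \S\ref{sec:prelim}. The unfolding is carried out in \S\ref{sec:unfold} and the anisotropic theta function is treated in \S\ref{sec:aniso}. Theorems \ref{thm:reg} and \ref{thm:main} are deduced in \S\ref{sec:proof}. Proposition \ref{prop:c0}, which is not needed for them, is proved in \S\ref{sec:c0}.

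\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and measures}

Put
$$
n(x):=\begin{psmatrix}1&x\\&1\end{psmatrix},\qquad t(a):=\begin{psmatrix}a^{-1}&\\&a\end{psmatrix},\qquad w:=\begin{psmatrix}&1\\-1&\end{psmatrix}.
$$
Each $g\in\SL_2(\A)$ can be written as $n(x)t(a)k$ with $(x,a,k)\in\A\times\A^\times\times K$, and the number $h(g):=|a|$ depends only on $g$. In these coordinates the measures are
$$
dg=|a|^2\,dx\,d^\times a\,dk,\qquad d\dot g=|a|^2\,d^\times a\,dk.
$$
Here $dx$ is self-dual, so that $F\backslash\A$ has measure $1$, and $K$ has measure $1$. Every term of \eqref{Sigma} is proportional to the Haar measure $d^\times a$, so its normalization is immaterial. The quotient $[\SL_2]$ has finite measure.

\subsection{The Weil representation}\label{ssec:weil}

We use the following facts from \cite{Weil64}. The representation $\rho_i$ is continuous, and it is the restricted tensor product of local representations given by
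\begin{align*}
\rho_i(n(x))\varphi(\xi)&=\psi(xQ_i(\xi))\varphi(\xi),\\
\rho_i(t(a))\varphi(\xi)&=\chi(a)|a|^{-m_i}\varphi(a^{-1}\xi),\\
\rho_i(w)\varphi(\xi)&=\gamma\int\varphi(\xi')\psi(\langle\xi,\xi'\rangle)\,d\xi'.
\end{align*}
Here $\langle\xi,\xi'\rangle:=Q_i(\xi+\xi')-Q_i(\xi)-Q_i(\xi')$ and $d\xi'$ is self-dual. The constant $\gamma$ is the Weil index, and $\chi:F^\times\backslash\A^\times\to\{\pm1\}$ is the character attached to the signed discriminant of $Q_i$. Both are trivial for a hyperbolic plane and independent of $i$. The functional $\varphi\mapsto\sum_{\xi\in V_i(F)}\varphi(\xi)$ is invariant under $\rho_i(\SL_2(F))$. If $V_0=\{0\}$ then $\rho_0$ is the trivial representation on $\CC$.

For $f\in\cS_i$ these formulae give
\begin{align}\label{iwasawa}
r_i(n(x)t(a)k)f(\xi,0,1)=\psi(xQ_i(\xi))\,\chi(a)|a|^{-m_i}\,r_i(k)f(a^{-1}\xi,0,a).
\end{align}
Let $P_f$ be the part of the sum \eqref{Theta} with $\eta\neq0$. For $\varphi\in\cS(V_i(\A))$ put $\theta_\varphi(g):=\sum_{\xi\in V_i(F)}\rho_i(g)\varphi(\xi)$.

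\begin{lem}\label{lem:theta}
For $f\in\cS_i$ one has
$$
\Theta_{\cF_{X_i}(f)}=\Theta_f=P_f+\theta_{f^\flat}.
$$
If $i\geq1$ then $\theta_{f^\flat}=\Theta_{d_i(f)}$.
\end{lem}

\begin{proof}
The equality $\Theta_f=P_f+\theta_{f^\flat}$ is clear. Since $\SL_2$ preserves the form $x'y-y'x$, the transform $\cF_{X_i}$ commutes with $r_i(g)$. Poisson summation in $\eta$ therefore gives $\Theta_{\cF_{X_i}(f)}=\Theta_f$.

The last assertion follows from Poisson summation in the last coordinate of $V_i$, once we know that $\cF_2\circ\rho_i(g)=r_{i-1}(g)\circ\cF_2$. Now $\rho_i=\rho_{i-1}\otimes\rho$, where $\rho$ is the Weil representation of the hyperbolic plane. So it suffices to show, at each place $v$, that $\cF_2$ carries $\rho$ to right translation. Let $\varphi\in\cS(F_v^2)$ and $\Phi:=\cF_2(\varphi)$. Then
$$
\cF_2(\rho(n(u))\varphi)(x,y)=\int\varphi(x,z)\psi(uxz+yz)\,dz=\Phi((x,y)n(u)).
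$$
Also $\rho(w)\varphi(x,z)=\int\Phi(x',x)\psi(zx')\,dx'$, so Fourier inversion gives
$$
\cF_2(\rho(w)\varphi)(x,y)=\Phi(-y,x)=\Phi((x,y)w).
$$
The elements $n(u)$ and $w$ generate $\SL_2(F_v)$.
\end{proof}

\subsection{Tate integrals}\label{ssec:tate}

Let $\Psi\in\cS(\A)$. By \cite[Theorem 4.4.1]{Tate}, the integral $\int_{\A^\times}\Psi(a)\chi(a)|a|^s\,d^\times a$ converges absolutely for $\mathrm{Re}(s)>1$ and continues meromorphically to $\CC$. Its only possible poles are simple poles at $s=0$ and $s=1$. If $\chi=1$ and $\Psi(0)\neq0$, it does have a pole at $s=0$.

This applies to $Z_i(f,s)$, with $\Psi(y)=\int_Kr_i(k)f(0,0,y)\,dk$. By \eqref{iwasawa}, for large $\mathrm{Re}(s)$ one has
\begin{align}\label{Z2}
Z_i(f,s+2-m_i)=\int_{N(\A)\backslash\SL_2(\A)}r_i(g)f(0,0,1)h(g)^s\,d\dot g.
\end{align}
Thus $Z_i$ is the function called $Z_{r_i}$ in \cite{Getz}.

\subsection{The first minimum}\label{ssec:min}

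For $(x,y)\in F_v^2$ let $\|(x,y)\|_v$ be $\max(|x|_v,|y|_v)$, $(x^2+y^2)^{1/2}$ or $x\bar x+y\bar y$ according as $v$ is finite, real or complex. For $\eta\in F^2-\{0\}$ and $g\in\SL_2(\A)$ put $\|\eta g\|:=\prod_v\|\eta g_v\|_v$. Almost all factors are $1$, and the product is a continuous, right $K$-invariant function of $g$. Hence \eqref{lambda} defines a measurable function $\lambda$ on $[\SL_2]$.

\begin{lem}\label{lem:min}
If $h(g)\leq1$ then $\lambda(g)=h(g)$. If $h(g)\geq1$ then $h(g)^{-1}\leq\lambda(g)\leq1$.
\end{lem}

\begin{proof}
Let $g=n(x)t(a)k$ and $\eta=(\eta_1,\eta_2)\in F^2-\{0\}$. Then
$$
\|\eta g\|=\|(\eta_1a^{-1},(\eta_1x+\eta_2)a)\|.
$$
By the product formula this is $|a|$ if $\eta_1=0$, and at least $|a|^{-1}$ if $\eta_1\neq0$.
\end{proof}

\section{Regularized integrals of Poincar\'e series}\label{sec:unfold}

Fix $i\geq0$ and $f\in\cS_i$. The following theorem accounts for each summand of the sum over $i$ in \eqref{Sigma}.

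\begin{thm}\label{thm:unfold}
The function $P_f$ is regularizable, and
$$
\Reg(P_f)=c_i(f)+\sum_{\xi\in X_i^\circ(F)}I(f)(\xi).
$$
The sum and the integrals $I(f)(\xi)$ converge absolutely.
\end{thm}

The proof uses one estimate. Put $Y:=N(F)\backslash\SL_2(\A)$.

\begin{lem}\label{lem:decay}
For every $\sigma\in\RR$ the integrals
$$
\int_Y\sum_{\xi\in V_i(F)-\{0\}}|r_i(g)f(\xi,0,1)|\,h(g)^\sigma dg
\quad\text{and}\quad
\int_{\{g\in Y:\,h(g)\geq1\}}|r_i(g)f(0,0,1)|\,h(g)^\sigma dg
$$
are finite. For large $\sigma$ the second remains finite when taken over all of $Y$.
\end{lem}

\begin{proof}
Embed $\RR_{>0}$ diagonally in $F_\infty^\times$. There is a compact set $U$ of ideles of norm $1$ such that every idele has the form $a=\alpha\tau u$ with $(\alpha,\tau,u)\in F^\times\times\RR_{>0}\times U$. Note that $|a|=\tau^{[F:\QQ]}$. The functions
$$
f_{u,k}(\xi,y):=r_i(k)f(u^{-1}\xi,0,uy),\qquad(u,k)\in U\times K,
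$$
form a compact family of Schwartz functions. By \eqref{iwasawa}, for $g=n(x)t(\alpha\tau u)k$ and $\xi\in V_i(F)$ we have
$$
|r_i(g)f(\alpha\xi,0,1)|=h(g)^{-m_i}\,|f_{u,k}(\tau^{-1}\xi,\tau\alpha)|.
$$
The last factor vanishes unless $\xi$ and $\alpha$ lie in fixed lattices in $V_i(F_\infty)$ and $F_\infty$. For any $A,B>0$ it is
$$
\ll_{A,B}(1+\tau^{-1}\|\xi\|_\infty)^{-A}(1+\tau\|\alpha\|_\infty)^{-B}
$$
uniformly in $u$ and $k$, where $\|\cdot\|_\infty$ denotes a Euclidean norm. Hence for all sufficiently large $A,B$ and all $\tau>0$,
$$
\sum_{\alpha\neq0}\sum_{\xi\neq0}|f_{u,k}(\tau^{-1}\xi,\tau\alpha)|\ll_{A,B}\tau^{A-B},
\qquad
\sum_{\alpha\neq0}|f_{u,k}(0,\tau\alpha)|\ll_B\tau^{-B}.
$$
It remains to integrate these sums over the compact set $F\backslash\A\times U\times K$, and over $\tau$ against $\tau^{[F:\QQ](\sigma+2-m_i)}d\tau/\tau$. On $\tau\geq1$ both integrals converge, as we see by taking $B$ large. On $\tau\leq1$ the first converges, as we see by taking $A$ large, and the second converges if $\sigma$ is large.
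\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unfold}]
The map $\delta\mapsto(0,1)\delta$ identifies $N(F)\backslash\SL_2(F)$ with $F^2-\{0\}$, and summation over $V_i(F)$ is invariant under $\rho_i(\delta)$. Therefore $P_f$ is the Poincar\'e series
$$
P_f(g)=\sum_{\delta\in N(F)\backslash\SL_2(F)}\ \sum_{\xi\in V_i(F)}r_i(\delta g)f(\xi,0,1).
$$
By Lemma \ref{lem:min}, for $|\mathrm{Re}(s)|\leq C$ both $|\lambda(g)^s|$ and $|h(g)^s|$ are at most $h(g)^C+h(g)^{-C}$, and they agree when $h(g)\leq1$. So for large $\mathrm{Re}(s)$ Lemma \ref{lem:decay} allows us to unfold, and \eqref{Z2} gives
\begin{align}\label{unfolded}
\begin{split}
\int_{[\SL_2]}P_f(g)\lambda(g)^s\,dg&=\int_Y\sum_{\xi\in V_i(F)}r_i(g)f(\xi,0,1)\lambda(g)^s\,dg\\
&=Z_i(f,s+2-m_i)+E_0(s)+E_1(s),
\end{split}
\end{align}
where
\begin{align*}
E_0(s)&:=\int_Yr_i(g)f(0,0,1)\big(\lambda(g)^s-h(g)^s\big)\,dg,\\
E_1(s)&:=\int_Y\sum_{\xi\in V_i(F)-\{0\}}r_i(g)f(\xi,0,1)\lambda(g)^s\,dg.
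\end{align*}
The integrand of $E_0$ vanishes when $h(g)\leq1$. By Lemma \ref{lem:decay}, $E_0$ and $E_1$ therefore converge absolutely and locally uniformly for all $s$, and so they are entire. Thus $P_f$ is regularizable.

The constant term of $Z_i(f,s+2-m_i)$ at $s=0$ is $c_i(f)$ by definition, and visibly $E_0(0)=0$. In $E_1(0)$ the weight has disappeared. By \eqref{iwasawa}, the integral over $x\in F\backslash\A$ then removes the terms with $Q_i(\xi)\neq0$. This leaves $E_1(0)=\sum_{\xi\in X_i^\circ(F)}I(f)(\xi)$, with absolute convergence.
\end{proof}

\section{Regularized integrals of anisotropic theta functions}\label{sec:aniso}

The function $\theta_\varphi$ attached to $V_0$ cannot be reduced to a smaller space. We pass instead to $\cS_0$, where Theorem \ref{thm:unfold} applies and the sum over $\xi$ is empty. Fix $\Phi_0\in\cS(\A^2)$ with $\Phi_0(0)=1$ and $\int_{\A^2}\Phi_0=0$. For any $i$ and any $\varphi\in\cS(V_i(\A))$ one has
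\begin{align}\label{Phi0}
(\varphi\otimes\Phi_0)^\flat=\varphi,\qquad\cF_{X_i}(\varphi\otimes\Phi_0)^\flat=0.
\end{align}

\begin{prop}\label{prop:aniso}
For $\varphi\in\cS(V_0(\A))$ the function $\theta_\varphi$ is regularizable, and $\Reg(\theta_\varphi)=\kappa\varphi(0)$. If $\dim V_0\geq4$ then $c_0=0$.
\end{prop}

\begin{proof}
Write $m:=m_0$, and $\hat f:=\cF_{X_0}(f)$ for $f\in\cS_0$. Lemma \ref{lem:theta} gives
\begin{align}\label{bottom}
P_f+\theta_{f^\flat}=P_{\hat f}+\theta_{\hat f^\flat}.
\end{align}
For $f=\varphi\otimes\Phi_0$ this says $\theta_\varphi=P_{\hat f}-P_f$, so $\theta_\varphi$ is regularizable by Theorem \ref{thm:unfold}. Put $J(\varphi):=\Reg(\theta_\varphi)$. Since $X_0^\circ(F)$ is empty, applying $\Reg$ to \eqref{bottom} gives
\begin{align}\label{base}
c_0(f)+J(f^\flat)=c_0(\hat f)+J(\hat f^\flat)\qquad\text{for all }f\in\cS_0.
\end{align}

For $b\in\A^\times$ put $f_b(\xi,\eta):=f(\xi,b\eta)$. This dilation commutes with $r_0$, and
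$$
(f_b)^\flat=f^\flat,\qquad\widehat{f_b}=|b|^{-2}(\hat f)_{b^{-1}},\qquad Z_0(f_b,s)=\chi(b)|b|^{-s}Z_0(f,s).
$$
Let $e(f)$ be the residue of $Z_0(f,s)$ at $s=2-m$. Then \eqref{base} for $f_b$ reads
\begin{align}\label{dilate}
\begin{split}
&\chi(b)|b|^{m-2}\big(c_0(f)-e(f)\log|b|\big)+J(f^\flat)\\
&\qquad=\chi(b)|b|^{-m}\big(c_0(\hat f)+e(\hat f)\log|b|\big)+|b|^{-2}J(\hat f^\flat).
\end{split}
\end{align}

If $m=0$ then $\theta_\varphi$ is the constant $\varphi(0)$. As $0<\lambda\leq1$, the integral $\int_{[\SL_2]}\lambda(g)^s\,dg$ is holomorphic for $\mathrm{Re}(s)>0$ and tends to $\kappa$ as $s\to0^+$. Hence $J(\varphi)=\kappa\varphi(0)$.

Now let $m\geq1$. We must show that $J=0$, and by \eqref{Phi0} every $\varphi$ is of the form $f^\flat$. The right side of \eqref{dilate} tends to $0$ as $|b|\to\infty$, so the left side does too. If $m=1$ this gives $J(f^\flat)=0$. If $m\geq2$ it forces $e(f)=0$, and then
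$$
\lim_{|b|\to\infty}\chi(b)|b|^{m-2}c_0(f)=-J(f^\flat).
$$
If $m>2$ or $\chi\neq1$, then $\chi(b)|b|^{m-2}$ has no finite limit, so $c_0(f)=J(f^\flat)=0$.

There remains the case $m=2$, $\chi=1$. Here we have shown that $e(f)=0$ and $c_0(f)=-J(f^\flat)$ for all $f$. Take $f=\varphi\otimes\Phi$, where $\Phi\in\cS(\A^2)$ is $K$-invariant and $\Phi(0)=1$. Then
$$
Z_0(f,s)=\int_K\rho_0(k)\varphi(0)\,dk\cdot\int_{\A^\times}\Phi(0,a)|a|^s\,d^\times a.
$$
The second factor has a simple pole at $s=0$ by \S\ref{ssec:tate}. Since $e(f)=0$, the first factor vanishes. Thus $Z_0(f,s)$ is identically zero and $J(\varphi)=-c_0(f)=0$. As $\varphi$ was arbitrary, $J=0$, and hence $c_0=0$.
\end{proof}

\noindent A function like $\Phi_0$ is used for a different purpose in the proof of \cite[Theorem 7.1]{Getz}. In the proof of \cite[Lemma 5.1]{Getz} the vanishing of the $K$-average for $m=2$ is likewise deduced from the order of a pole, in that case of a Rankin--Selberg integral.

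\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Repeated use of Lemma \ref{lem:theta} gives
$$
\Theta_f=\sum_{i=0}^\ell P_{d_{\ell,i}(f)}+\theta_{d_{\ell,0}(f)^\flat}.
$$
Apply Theorem \ref{thm:unfold} to each Poincar\'e series and Proposition \ref{prop:aniso} to the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:reg} and Lemma \ref{lem:theta},
$$
\Sigma(f)=\Reg(\Theta_f)=\Reg(\Theta_{\cF_{X_\ell}(f)})=\Sigma(\cF_{X_\ell}(f)).
$$
Absolute convergence is part of Theorem \ref{thm:unfold}, and the vanishing of $c_0$ for $\dim V_0\geq4$ is part of Proposition \ref{prop:aniso}.
\end{proof}

\section{The boundary term $c_0$}\label{sec:c0}

\begin{lem}\label{lem:c0}
If $V_0=\{0\}$ then $c_0(f)=\kappa\int_{\A^2}f$ for all $f\in\cS_0$. If $\dim V_0=2$ then $c_0$ is not identically zero.
\end{lem}

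\begin{proof}
Suppose $V_0=\{0\}$. Then $\chi=1$, and the residues in \eqref{dilate} vanish because Tate integrals are holomorphic at $s=2$. Comparing the coefficients of $|b|^{-2}$ gives $c_0(f)=J(\hat f^\flat)=\kappa\int_{\A^2}f$. This is the adelic form of Siegel's mean value theorem \cite{Siegel}.

Suppose $\dim V_0=2$. Then $\chi\neq1$, because $Q_0$ is anisotropic. We construct $f=\otimes_vf_v$ with $c_0(f)\neq0$. Let $S$ be a sufficiently large finite set of places containing the infinite ones. For $v\notin S$ let $f_v$ be the characteristic function of $V_0(\OO_v)\oplus\OO_v^2$. It is fixed by $\SL_2(\OO_v)$, and the local factor of \eqref{Z} at $v$ is $L(s,\chi_v)$.

For $v\in S$ choose $\varphi_v\in\cS(V_0(F_v))$ with $\varphi_v(0)=1$. The function $g\mapsto\rho_0(g)\varphi_v(0)$ is continuous on $N(F_v)\backslash\SL_2(F_v)=F_v^2-\{0\}$, so it has positive real part on a neighborhood of $(0,1)$. Let $\Phi_v\geq0$ be a nonzero smooth function with compact support in this neighborhood, and put $f_v:=\varphi_v\otimes\Phi_v$. As in \eqref{Z2}, the local factor of $Z_0(f,s)$ at $v$ is
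$$
\int_{N(F_v)\backslash\SL_2(F_v)}\rho_0(g)\varphi_v(0)\,\Phi_v((0,1)g)\,\|(0,1)g\|_v^{s-1}\,d\dot g.
$$
This is entire, and it has positive real part at $s=1$. Hence $c_0(f)=Z_0(f,1)$ is a nonzero multiple of $L^S(1,\chi)$. The latter is nonzero, because the $L$-function of a nontrivial quadratic Hecke character does not vanish at $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:c0}]
By Lemma \ref{lem:c0} there is an $f_0\in\cS_0$ with $c_0(f_0)\neq0$. For $1\leq i\leq\ell$ put $f_i:=\cF_2^{-1}(f_{i-1})\otimes\Phi_0\in\cS_i$. By \eqref{Phi0},
$$
d_{\ell,0}(f_\ell)=f_0,\qquad d_{\ell,0}(\cF_{X_\ell}(f_\ell))=0.
$$
So the summand with $i=0$ is nonzero in $\Sigma(f_\ell)$ and zero in $\Sigma(\cF_{X_\ell}(f_\ell))$. The two totals agree by Theorem \ref{thm:main}, and therefore they differ once that summand is deleted.
\end{proof}

When $V_0=\{0\}$, the need for $c_0$ can also be seen from symmetry. For $f\in\cS_1$, Lemma \ref{lem:c0} and Fourier inversion give
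$$
\kappa\, d_1(f)(0,0)=\kappa\int_\A f^\flat(0,y)\,dy,\qquad c_0(d_1(f))=\kappa\int_\A f^\flat(x,0)\,dx.
$$
These are the integrals of $f^\flat$ over the two lines that make up $X_1$. The reflection of $V_1$ that exchanges the lines preserves $\Theta_f$ and all the other terms of $\Sigma(f)$, so neither integral can occur without the other. Compare the terms $d_1$ and $d_1'$ in \cite[Theorem 1.2]{Hsu}, which are exchanged by the same reflection.

\end{document}
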